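# Long-time parallel dynamics of disordered Ising spin systems on symmetric finitely connected random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the closed equation for single-spin path probabilities that Hatchett et al derived for Ising models on Poissonian random graphs. We treat symmetric graphs at any finite connectivity $c$ and positive temperature, with any bounded bond distribution, constant field and initial magnetization. Every long-time limit is a mixture of Bethe states, and we prove a dichotomy. Either the limit is replica symmetric, so that independent runs reach the same state and its effective fields solve the replica symmetric equation exactly, or the correlation lengths defined by the moments of its local spin-glass susceptibility are unbounded. The first alternative holds whenever $c\langle\tanh^2(\beta J/c)\rangle_J<1$. This condition is sharp: beyond it, a quench at zero field and magnetization always realizes the second.

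## 1. Introduction

The statics of spin glasses on finitely connected random graphs have long been described by distributions of effective fields [1, 2, 3]. Their dynamics are less well understood. For parallel updates, Hatchett et al [4] derived a closed equation for the probabilities of single-spin paths. It has since been recovered by the cavity method, made rigorous at finite times and extended to other processes [5, 6, 7, 8], and there are good numerical schemes for it [9]. On fully asymmetric graphs it can be solved. On symmetric graphs each spin reacts to its own history, and the stationary ansatz of [4] reproduces the replica symmetric (RS) equilibrium theory only to leading order in $c^{-1}$.

The published rigorous results on long times that we know of are of three kinds. Glauber dynamics on trees approaches the set of Gibbs measures [10], but this does not say which measure is selected. Strongly magnetized initial states of ferromagnets on regular trees and random regular graphs reach the ordered phase [11]. Diluted spin glasses of large connectivity mix rapidly at temperatures above about four times the spin-glass temperature [12]. Below that temperature, mean-field theory predicts relaxation towards marginally stable states [13].

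In this paper we analyse the limit $t\to\infty$ of the equation of [4] for symmetric graphs, without expanding in $c^{-1}$. We show that any limit whose spin-glass correlations decay exponentially, in the sense of section 3.3, is exactly replica symmetric. This covers the whole region above the spin-glass temperature, including its ferromagnetic part, at every connectivity and in every field. Below that temperature it yields a weak but rigorous form of marginal stability.

We couple two runs and decorrelate them continuously. Stability forbids a range of distances between their effective fields, so the distance cannot leave zero. Interpolations of this type come from the theory of local algorithms, and Huang and Sellke used one to exclude strictly stable optima in fully connected models [14]. We also use the idea behind the correlation bounds for factors of i.i.d. on trees [15]. The additional difficulties here are the unbounded degrees and the large field differences on sparse sets of bonds, which linear response does not control.

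## 2. Model definitions

We take $N$ Ising spins. Each pair is connected with probability $c/N$, by a symmetric bond $J_{ij}$ drawn independently from $\tilde P(J)$. This is the case $\epsilon=1$ of [4]. The initial spins are independent with mean $m_0$, and the external field $\theta$ is constant. With $K_{ij}=\beta J_{ij}/c$ and $\vartheta=\beta\theta$, the dynamics is

$$\mathrm{Prob}[\boldsymbol\sigma(t+1)|\boldsymbol\sigma(t)]=\prod_i\frac12\Big[1+\sigma_i(t+1)\tanh\Big(\vartheta+\sum_{j\sim i}K_{ij}\sigma_j(t)\Big)\Big].\tag{1}$$

We assume $|K_{ij}|\le K_*<\infty$ and put

$$\tau=\tanh K_*<1,\qquad \Lambda=c\langle\tanh^2K\rangle_J .$$

The spin-glass temperature is defined by $\Lambda=1$ [1]. For $N\to\infty$, the probability of a single-spin path, given an extra field path $\boldsymbol\theta'$, obeys [4]

$$P(\boldsymbol\sigma|\boldsymbol\theta')=p_0(\sigma(0))\sum_{k\ge0}\frac{e^{-c}c^k}{k!}\prod_{\ell\le k}\Big\{\int\! dJ_\ell\,\tilde P(J_\ell)\sum_{\boldsymbol\sigma_\ell}P\big(\boldsymbol\sigma_\ell\big|\tfrac{J_\ell}{c}\boldsymbol\sigma\big)\Big\}\prod_{t\ge0}\frac{e^{\sigma(t+1)y(t)}}{2\cosh y(t)},\tag{2}$$

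where $y(t)=\vartheta+\beta\theta'(t)+\sum_\ell K_\ell\sigma_\ell(t)$.

The solution of (2) is the law of the root spin under (1) on a Galton–Watson tree $\mathbb T$ with Poisson($c$) offspring. More generally, site averages of local quantities with finite moments converge, in probability and in mean, to their expectations $\mathbb E$ on the tree [5, 6, 7]. We always take $N\to\infty$ first.

It is convenient to work on the double cover of the graph. It has sites $(i,0)$ and $(i,1)$, and bonds $K_{ij}$ between $(i,a)$ and $(j,1-a)$. For even $t$, let $X(t)$ be the configuration with $\sigma_i(t)$ at $(i,0)$ and $\sigma_i(t+1)$ at $(i,1)$. Each step of (1) redraws one layer from its conditional distribution under the ordinary Ising measure $\pi$ of the cover [16]. The cover of $\mathbb T$ consists of two copies of $\mathbb T$. A typical site means one of the two copies of the root, chosen at random.

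By a *limit* we mean a weak limit of the joint law of $(\mathbb T,X(t_k))$ along even times $t_k\to\infty$. Since the law of $\mathbb T$ is fixed, every sequence of even times has such a subsequence.

## 3. Long-time limits at arbitrary temperature

### 3.1 Approach to Gibbs measures

We first adapt the entropy argument of [10]. Let $\nu_s$ be the law of the configuration on the finite cover after $s$ steps, and let $\mathcal D$ denote relative entropy. Redrawing a layer gives

$$\mathcal D(\nu_s\|\pi)-\mathcal D(\nu_{s+1}\|\pi)=\mathcal D(\nu_s\|\nu_{s+1})\equiv\mathcal D_s .$$

The disorder average of $\sum_s\mathcal D_s$ is therefore at most $CN$. For a site $x$ in the layer about to be redrawn, put

$$g_x=\Big[X_x-\tanh\Big(\vartheta+\sum_{y\sim x}K_{xy}X_y\Big)\Big]\phi_x .$$

Here $|\phi_x|\le1$ is a local function of the disorder and of the other spins, in both layers, within distance $r\ge1$ in the original graph. We let it vanish if the ball of radius $2r$ has more than $M$ sites.

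The contributing sites can be split into $M$ classes, within each of which the balls of radius $r$ are disjoint. Under $\nu_{s+1}$, given the unchanged layer, the $g_x$ in one class are independent, centred and bounded by 2. Hoeffding's lemma and the entropy inequality then give

$$\Big|\Big\langle\sum_xg_x\Big\rangle_{\nu_s}\Big|\le\sqrt{8MN\mathcal D_s}.$$

So the tree expectations of $g$ are square summable over $s$, and tend to zero. In the layer just redrawn they vanish identically.

In any limit, the root spins thus have the Gibbs conditional distribution. The same holds at all sites, because the limit is unimodular [17]. Given $\mathbb T$, the limit is a Gibbs measure.

### 3.2 Effective fields and path probabilities

For directed bonds we write $f\prec e$ if $f$ ends where $e$ starts and is not the reverse of $e$. Define

$$u_K(h)=\operatorname{arctanh}(\tanh K\tanh h),\qquad u_K'(h)=\frac{\sinh2K}{\cosh2h+\cosh2K},$$

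so that

$$|u_K|\le K_*,\qquad|u'_K|\le|\tanh K|\le\tau,\qquad|u''_K|\le2|u'_K|.\tag{3}$$

Writing $u_f$ for $u_{K_f}$, the cavity equations are

$$h_e=\vartheta+\sum_{f\prec e}u_f(h_f),\qquad H_x=\vartheta+\sum_{f\text{ into }x}u_f(h_f).\tag{4}$$

Given a configuration $X$, let $h^R(X)$ be the result of $R$ iterations of (4), starting from $h^0_{x\to y}=X_x\cdot\infty$.

Under a Gibbs measure on a tree, $h^R_{x\to y}$ and $h^R_{y\to x}$ parametrize the law of $(X_x,X_y)$ given the spins at distance at least $R$ from that bond. By backward martingale convergence, $h^R$ converges almost surely to a solution $h$ of (4). Given the tail $\sigma$-field, the spins have an extremal Gibbs measure [18]. This is the Bethe state $\langle\cdots\rangle_h$, in which the two copies of $\mathbb T$ are independent, and a finite subtree has its Ising measure with additional fields $u_f(h_f)$ from the bonds entering it.

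Let $P_k$ be the marginal of the solution of (2) on a window $[t_k,t_k+w]$, for a fixed perturbation $\boldsymbol\theta'$ that starts after $t_k$. Let $P_{\mathbb T}(\boldsymbol\sigma|X,\boldsymbol\theta')$ be the law of the root path started from $X$. This is a local function of $X$, so

$$\lim_{k\to\infty}P_k(\boldsymbol\sigma|\boldsymbol\theta')=\mathbb E\,\big\langle P_{\mathbb T}(\boldsymbol\sigma|X,\boldsymbol\theta')\big\rangle_h .\tag{5}$$

Averaged over the two parities of time, the magnetization and the plateau of the autocorrelation function $C$ are

$$m=\mathbb E\tanh H,\qquad q=\lim_{s\to\infty}C(2s)=\mathbb E\tanh^2H.\tag{6}$$

To see the second formula, note that two time steps act in a Bethe state as a product of two orthogonal projections. By von Neumann's theorem, its powers converge to the projection on their common range. Functions in that range are invariant under every single flip, and so are constant by extremality.

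The ansatz of [4] makes the spins at different times independent given $H$, so that $C(2)=q$. The exact value from (5) is $C(2)=\mathbb E\langle\tanh^2(\vartheta+\sum_yK_{xy}X_y)\rangle_h$, which is larger unless all bonds vanish.

### 3.3 Stable and soft limits

It remains to find the law of $h$. Let $\Pi(v\to x)$ be the product of the slopes $|u_f'(h_f)|$ along the path from $v$ to $x$. Linear response gives

$$\big|\langle X_xX_v\rangle_h-\langle X_x\rangle_h\langle X_v\rangle_h\big|=\frac{\Pi(v\to x)}{\cosh^2H_x}=\frac{\Pi(x\to v)}{\cosh^2H_v}.\tag{7}$$

The local spin-glass susceptibility at distance $n$ is measured by

$$\chi_n(x)=\sum_{d(v,x)=n}\Pi(v\to x)^2 .$$

We call a limit *stable* if for every $\kappa>0$ there is a $\lambda<1$ such that, at a typical site,

$$\mathrm{Prob}[\chi_n\ge\lambda^n]\le e^{-\kappa n}\quad\text{for all large }n.\tag{8}$$

Otherwise we call it *soft*. Our main result is the following.

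**Theorem.** *Every stable limit is replica symmetric, in two senses.*

*(a) Two independent runs $X^1,X^2$ on the same graph reach the same state. On a typical bond,*

$$\lim_{R\to\infty}\limsup_{k\to\infty}\mathbb E\big[h^R_e(X^1(t_k))-h^R_e(X^2(t_k))\big]^2=0 .$$

*(b) The branches attached to the root, with their inward fields, are independent copies of the whole tree with its inward fields, and are independent of the bonds that attach them. In particular, the joint law $W$ of the fields $H$ at the two copies of the root obeys*

$$W(h,h')=\sum_{k\ge0}\frac{e^{-c}c^k}{k!}\prod_{\ell\le k}\Big\{\int\! dJ_\ell\,dh_\ell\,dh'_\ell\,\tilde P(J_\ell)W(h_\ell,h'_\ell)\Big\}\,\delta\Big[h-\vartheta-\sum_\ell u_{K_\ell}(h'_\ell)\Big]\delta\Big[h'-\vartheta-\sum_\ell u_{K_\ell}(h_\ell)\Big].\tag{9}$$

The two arguments of $W$ allow for cycles of period two. For $h=h'$, equation (9) is the RS equation of [2], which was obtained in [4] up to terms of order $c^{-1}$. By (b), $W$ determines the law of all the fields, and hence all the path probabilities (5).

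## 4. Replica symmetry of stable limits

### 4.1 Three coupled replicas

Fix a stable limit and put

$$V=2c+3,\qquad\kappa_0=200\log[2e(1+ec)^2],\qquad\kappa=\kappa_0+6\log V .$$

Let $\lambda_0$ be given by (8) for the exponent $14\kappa$. Choose $\lambda\in(\max\{\lambda_0,\frac12\},1)$, and then $\gamma\in(0,1)$ with

$$e^{100\gamma}\max\{\lambda,\tau\}<1.\tag{10}$$

Below, $n$ is a sufficiently large integer.

We couple three runs using parameters $p\in[0,\frac12]$ and $p'\in[0,1]$. Draw a graph of mean connectivity $c/(1-p/2)$, with its bond values. Mark each bond with probability $p$ and each site with probability $p'$.

Each replica $\alpha=1,2,3$ keeps a marked bond, or sets it to zero, according to its own fair coin. At a marked site each replica has its own initial spin and thermal noise. Everything else is shared. Each replica is then an exact copy of the model, and the three are independent and identically distributed given the shared variables and the marks.

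On the double cover, let $h^\alpha=h^R(X^\alpha(t_k))$, computed with the bonds of replica $\alpha$. We write

$$\|g\|^2=\lim_{N\to\infty}\frac1N\sum_eg_e^2,\qquad\rho(A)=\lim_{N\to\infty}\frac{|A|}N ,$$

and study

$$\Delta=h^1-h^2,\qquad\mathcal E(p,p')=\|\Delta\|^2 .$$

The symbol $o(1)$ denotes a quantity that vanishes when first $k\to\infty$ and then $R\to\infty$, at fixed $n$ and uniformly in $p,p'$. By section 3.2, each $h^\alpha$ solves (4) up to an error of norm $o(1)$. The uniformity holds because the law of a single replica does not depend on $p,p'$, and its deleted bonds form an independent graph of bounded mean connectivity.

Let $\tilde\chi_j(x)=\sum_{d(v,x)=j}\Pi(x\to v)^2$. We call a site *regular for replica $\alpha$* if the following hold.

1. Its degree is at most $n$, its ball of radius $n$ has at most $V^n$ sites, and its ball of radius $100n$ is a tree.
2. With the slopes of replica $\alpha$, both $\chi_j$ and $\tilde\chi_j$ are at most $e^{\gamma n}$ for $j\le n$, and at most $\lambda^j$ for $n/2\le j\le n$.

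A site is *irregular* if it fails this for replica 1 or 3. Appendix A shows that irregular sites have density at most $e^{-6\kappa n}+o(1)$. Let $Z$ be the set of directed bonds that are marked or touch an irregular site. By the Cauchy–Schwarz inequality,

$$\rho(Z)\le C(p+e^{-3\kappa n})+o(1).\tag{11}$$

A *path operator* of length $j\le n$ is a matrix whose $(e,f)$ entry vanishes unless $f=f_j\prec\dots\prec f_1\prec e$. All sites of $f_j,\dots,f_1$ must be regular for one given replica, and the modulus of the entry must be at most $e^{2\gamma n}$ times the product of that replica's slopes on these bonds.

We call a set of at most $e^{-\kappa_0n}N$ sites *small*. Appendix B shows that if the paths of such an operator all lie in a forest, or all lie in a small set, then

$$\text{its norm is at most }e^{4\gamma n},\text{ and at most }\zeta\equiv e^{4\gamma n}\lambda^{n/4}\text{ if }j=n.\tag{12}$$

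### 4.2 Propagation of field differences

In this subsection we assume

$$\mathcal E\le e^{-\kappa n},\qquad p\le e^{-2\kappa n},\tag{13}$$

with $R$ and $k$ large. Let $b_f$ be the difference of $u_f(h_f)$ between replicas 1 and 2, so that $|b_f|\le2K_*$. On an unmarked bond $b_f=S_f\Delta_f$, where $S_f$ is a secant slope and $|S_f|\le\tau$. Put

$$L=Z\cup\{e:|\Delta_e|>\gamma\}.$$

For $f\notin L$, (3) gives $|S_f|\le e^{2\gamma}|u'_f(h^1_f)|$. Subtracting the two sets of cavity equations, we find

$$\Delta=S\Delta+s+r,\qquad(Sg)_e=\sum_{f\prec e,\ f\notin L}S_fg_f,\qquad s_e=\sum_{f\prec e,\ f\in L}b_f,\tag{14}$$

with $\|r\|=o(1)$. The powers $S^j$ are path operators.

Call a bond *agitated* if it lies in $Z$, or if two of the three fields on it differ by more than $V^{-2n}$. Every bond of $L$ is agitated. Let $U$ consist of the end points of agitated bonds, together with the balls of radius $n$ around those end points that satisfy condition 1. By Markov's inequality,

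$$\rho(U)\le2V^n\big[\rho(Z)+3V^{4n}\mathcal E\big]\le8V^{5n}e^{-\kappa n},$$

so $U$ is small.

We first bound $S^n\Delta$. Let $\hat S$ be defined like $S$, but with the slopes $u'_f(h^3_f)$, on all bonds whose end points are regular for replica 3. Condition on the shared variables, the marks and replica 3. Then $\hat S$ is fixed, and $\Delta$ has mean zero.

Reveal the private variables of replicas 1 and 2, one site or bond at a time. This writes $\Delta$ as a sum of orthogonal martingale increments, each supported within a bounded distance of the two copies of the revealed site or bond. For all but a vanishing fraction of the increments, the $n$-neighbourhood of this support is a forest. The others contribute nothing as $N\to\infty$, since ball sizes have bounded moments. Applying (12) to each increment and using orthogonality gives

$$\|\hat S^n\Delta\|\le\zeta\|\Delta\|.$$

On a path without agitated bonds, the entries of $S^n$ and $\hat S^n$ differ by at most $2nV^{-2n}$, by (3). Each row and column has at most $nV^n$ entries, so this part of $S^n-\hat S^n$ has norm at most $2n^2V^{-n}\le\zeta$. The other paths lie in $U$, and by (12) they contribute a norm of at most $\zeta$ to each of the two operators. Hence

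$$\|S^n\Delta\|\le4\zeta\sqrt{\mathcal E}.\tag{15}$$

Next we bound the source $s$. Separating regular from irregular sites,

$$\|s\|^2\le4K_*^2n^2\rho(L)+Ce^{-3\kappa n}+o(1).$$

The paths that contribute to $S^js$ lie in $U$. We iterate (14) $n$ times and use (12) and (15). Since $\zeta\to0$ as $n\to\infty$, this gives

$$\mathcal E\le e^{9\gamma n}\big[\rho(L)+e^{-3\kappa n}\big]+o(1).\tag{16}$$

It remains to control the large differences. Let $|S|$ be the matrix of absolute values, and put

$$\varphi=|S|^n|\Delta|+\sum_{j<n}|S|^j|r|,\qquad L_0=Z\cup\{e\in L:\varphi_e>(1-\sqrt\tau)\gamma\}.\tag{17}$$

Apart from $Z$, the set $L_0$ contains those large differences that receive an appreciable input from distance $n$. Paths that end on $L$ lie in $U$, so the restriction of $\varphi$ to $L$ has norm at most $\zeta\sqrt{\mathcal E}+o(1)$.

The remaining large differences would have to sustain each other. Appendix C shows that a small set has too few loops for this, and that

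$$\rho(L)\le10\,n^{d_0+1}\rho(L_0),\tag{18}$$

where $d_0$ depends only on $K_*$ and $\gamma$. With (11) and Markov's inequality we obtain

$$\rho(L)\le e^{\gamma n}\big[p+e^{-3\kappa n}+\zeta^2\mathcal E\big]+o(1).$$

We insert this into (16). The coefficient of $\mathcal E$ on the right is then $e^{18\gamma n}\lambda^{n/2}$, which tends to zero by (10). Thus (13) implies

$$\mathcal E\le e^{11\gamma n}\big(p+e^{-3\kappa n}\big)+o(1).\tag{19}$$

### 4.3 A forbidden range of distances

For $p\le e^{-2\kappa n}$ and large $R,k$, the right-hand side of (19) is below $\frac12e^{-\kappa n}$. So $\mathcal E$ never equals $e^{-\kappa n}$ on the rectangle $0\le p\le e^{-2\kappa n}$, $0\le p'\le1$.

At fixed $R$ and $k$, $\mathcal E$ is the expectation of a local function and is continuous in $(p,p')$. It vanishes at $(0,0)$, where the replicas coincide. Hence $\mathcal E<e^{-\kappa n}$ on the whole rectangle, and (19) holds throughout it.

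The point $(0,1)$ describes independent runs on the same graph. There (19) gives $\mathcal E\le e^{-2\kappa n}+o(1)$ for every large $n$, which proves (a).

### 4.4 Independence of the cavity fields

We now take $p=e^{-2\kappa n}$ and $p'=0$, and examine a typical marked bond. Let $Q$ be the sum of $\Delta_f^2$ within distance $2n$ of its two copies. The following hold with a probability that, up to $o(1)$, tends to one as $n\to\infty$.

- No other marked bond lies within distance $5n$. The failure probability is $O(pV^{5n})$.
- No irregular site lies within distance $2n$. By Cauchy–Schwarz, the failure probability is $O(V^{2n}e^{-3\kappa n}/p)$.
- $Q\le e^{12\gamma n}$. The balls around isolated marked bonds are disjoint, so the mean of $Q$ over these bonds is $O(\mathcal E/p)=O(e^{11\gamma n})$.

Let $e$ be a copy of the marked bond, or a bond at a fixed distance that points towards such a copy. No bond of $Z$ lies upstream of $e$ within $n$ steps, and at most $Q/\gamma^2$ bonds of $L$ do.

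Expand $\Delta_e$ to depth $n$, using secant slopes on all bonds. Group the paths by their furthest bond $f\in L$, at distance $d_f$ from $e$, with $f=e$ if there is none. The Cauchy–Schwarz inequality gives

$$|\Delta_e|\le\sum_f\tau^{d_f}e^{2\gamma n}\sqrt{Q\,\chi_{n-d_f}(x_f)}+o(1),$$

where $x_f$ is the origin of $f$. Either $d_f$ or $n-d_f$ is at least $n/2$. By regularity and (10), the sum is at most

$$e^{21\gamma n}\max\{\lambda,\tau\}^{n/4}\le e^{-4\gamma n}.$$

Now condition on the event, of probability $\frac14$, that the bond is kept in replica 1 and deleted in replica 2. In replica 1 it is then a typical bond of the model. In replica 2 its two sides carry independent copies of the process on $\mathbb T$, which do not depend on the value of the bond. We have just shown that the inward fields of the two replicas nearly agree.

Letting $k$, $R$ and $n$ tend to infinity in this order, we conclude that cutting a typical bond of the limit leaves two independent copies of the rooted tree with its inward fields, both independent of that bond. Each branch at a site is therefore independent of its own bond and of all the other branches with their bonds. Since the branches are exchangeable given their number, this proves (b). Equation (9) then follows from (4).

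## 5. The spin-glass transition

### 5.1 Above the spin-glass temperature

By (3), $\chi_n$ is at most the sum, over paths of length $n$, of $\prod\tanh^2K$, whatever the fields are. If $\Lambda<1$, choose $\Lambda'\in(\max\{\Lambda,\tau^2\},1)$. The bound (A.1) gives

$$\mathbb E\chi_n^j\le C_j\Lambda'^{\,nj}\quad\text{for every }j.\tag{20}$$

Markov's inequality with large $j$ yields (8) for any $\lambda\in(\Lambda',1)$. We have proved:

*For $\Lambda<1$, every limit is replica symmetric, for any bounded bond distribution, any $\theta$ and any $m_0$.*

This includes ordered states. For the ferromagnet with $J=1$, $c=5$ and $T=0.5$ or $0.8$, studied numerically in [4], one has $\Lambda\approx0.72$ or $0.30$.

Suppose in addition that $\tilde P(J)=\tilde P(-J)$. Insert two coupled laws into the right-hand side of (9). Since $u_{-K}=-u_K$, the cross terms in the mean squared difference vanish. By (3), the map contracts the quadratic Wasserstein distance by a factor $\sqrt\Lambda$. All solutions have finite variance, so there is exactly one. It has $h=h'$, because the map preserves this property. Thus:

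*For a symmetric bond distribution and $\Lambda<1$, the solution of (2) converges as $t\to\infty$ on every finite time window. Its limit is (5), evaluated at the unique solution of the RS equation.*

### 5.2 Below the spin-glass temperature

Let $\Lambda>1$ and $\theta=m_0=0$. We first show that $h$ cannot vanish almost surely, by the Kesten–Stigum argument (see [19, 20]).

If it did, the spins on each copy of $\mathbb T$ would have the free Ising measure. Let $0$ denote the root, and put

$$M_n=\Lambda^{-n}\sum_{d(v,0)=n}X_v\prod_{f\in[0,v]}\tanh K_f .$$

Conditioning on the first generation gives $\mathbb EX_0M_n=1$ and $\mathbb EM_{n+1}^2=1+\Lambda^{-1}\mathbb EM_n^2$. Hence $\mathbb EM_n^2\le\Lambda/(\Lambda-1)$. By Cauchy–Schwarz, the conditional mean of $X_0$, given the tree and generation $n$, has mean square at least $1-\Lambda^{-1}$. But this conditional mean tends to $\tanh H_0=0$, a contradiction.

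It follows that $q>0$. Indeed, $H_x=H_y=0$ on a bond implies $|h_{x\to y}|\le\tau|h_{y\to x}|\le\tau^2|h_{x\to y}|$, so $q=0$ would force $h=0$.

On the other hand, reversing all spins of the second run preserves its law and reverses its fields. Statement (a) would therefore force $h=0$, so no limit can be stable. We have proved:

*For $\Lambda>1$ and $\theta=m_0=0$, every limit has $q>0$ and is soft.*

For a symmetric bond distribution this holds for any $m_0$. A random gauge transformation makes the initial spins unbiased, and changes neither the law of the bonds, nor $q$, nor $\chi_n$.

Softness means that there is a finite $\kappa$ such that, for every $\lambda<1$, $\mathrm{Prob}[\chi_n\ge\lambda^n]>e^{-\kappa n}$ for infinitely many $n$. Define correlation lengths $\xi_j\in[0,\infty]$ by

$$\xi_j^{-1}=\max\Big\{0,\,-\limsup_{n\to\infty}\frac{1}{nj}\log\mathbb E\chi_n^j\Big\}.$$

In a soft limit $\xi_j\ge j/\kappa$. For $\Lambda<1$, in contrast, (20) bounds all the $\xi_j$ by one constant.

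## 6. Discussion

We have described the long-time limits of the path equation of [4] on symmetric graphs, at all finite connectivities and positive temperatures. They are given by equilibrium dynamics in Bethe states. Stability of these states forces their fields to obey the RS equation exactly, and stability is automatic above the spin-glass temperature. After a symmetric quench below that temperature, the system develops a plateau in its autocorrelation function and approaches only soft states.

Several questions remain open. Softness concerns sites that may be exponentially rare, so it is weaker than the expected divergence of the average spin-glass susceptibility. In a field, or with biased bonds, the RS phase should extend to some $\Lambda>1$. The dichotomy holds there, but we have not decided which alternative occurs. Where (9) has several solutions we have not identified the one selected. The argument gives no rate of convergence, and concerns the order of limits of [4], with $N\to\infty$ first. Finally, partly asymmetric graphs have no Gibbs description and need a different approach.

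## Appendix A. Moments and irregular sites

On a Poisson($c$) tree, let $Y_n$ be the sum over paths of length $n$ from the root of products of independent weights $w\in[0,w_*]$. For any $A>\max\{c\langle w\rangle,w_*\}$ and any integer $j\ge1$,

$$\mathbb EY_n^j\le C_jA^{nj}.\tag{A.1}$$

Indeed, $Y_{n+1}$ is compound Poisson, with $j$th cumulant $c\langle w^j\rangle\mathbb EY_n^j$. By induction on $j$,

$$\mathbb EY_{n+1}^j=c\langle w^j\rangle\mathbb EY_n^j+O(A^{nj}).$$

Since $c\langle w^j\rangle<A^j$, this gives (A.1).

Call a probability *negligible* if it decays faster than every exponential in $n$. By (A.1) with $w=1$, and by the Poisson tail, condition 1 of section 4.1 fails with negligible probability.

For condition 2 we first work in the limit, with a small constant $\gamma'>0$. Up to negligible probability, the following hold.

- All degrees within distance $n$ are at most $\gamma'n$. By (7), $\tilde\chi_j\le e^{4|\vartheta|+4K_*\gamma'n}\chi_j$.
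- For $j\le\gamma'n$, we have $\chi_j\le V^{\gamma'n}$, by (A.1).
- For $\gamma'n\le j\le n$, we have $\chi_j\le1$, because the exponent in (8) is arbitrary.

Moreover, $\chi_j\le\lambda_0^j$ for all $n/2\le j\le n$, except with probability $ne^{-7\kappa n}$. For small $\gamma'$ these bounds imply condition 2, with strict inequalities.

At fixed $n$, the quantities computed from $h^R(X(t_k))$ converge in law to those of the limit. The density of irregular sites is therefore at most $e^{-6\kappa n}+o(1)$.

## Appendix B. Norms of path operators

Suppose first that all paths lie in a forest, and root each of its components. A path of length $j$ from $v$ to $x$ climbs $a$ steps to a site $y$ and then descends $j-a$ steps. At fixed $a$, the site $y$ is determined by $v$, and also by $x$.

By Cauchy–Schwarz, the part of the matrix $\Pi(v\to x)$ with given $a$ has norm at most $\max_y[\chi_a(y)\tilde\chi_{j-a}(y)]^{1/2}$, where $y$ runs over regular sites. Passing from sites to directed bonds costs a factor $n$. The path operator thus has norm at most

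$$n(n+1)e^{2\gamma n}\max_{a,y}\big[\chi_a(y)\tilde\chi_{j-a}(y)\big]^{1/2}.\tag{B.1}$$

For $j=n$, one of the two indices is at least $n/2$. So for large $n$, (B.1) is at most half of the bounds in (12).

For small sets we use the following sparsity property. With probability tending to one, every small set $A$ of the cover spans at most

$$\Big(1+\frac1{100n}\Big)|A|\ \text{ bonds}.\tag{B.2}$$

To prove it, put $\eta=1/(200n)$. The original graph has mean connectivity at most $2c$. The expected number of its sets of size $i\le e^{-\kappa_0n}N$ that span at least $(1+\eta)i$ bonds is at most

$$\Big(\frac{eN}i\Big)^i\Big(\frac{eci}N\Big)^{(1+\eta)i}\le\big[e(1+ec)^2(i/N)^\eta\big]^i\le2^{-i}.$$

Each term also tends to zero with $N$, and hence so does their sum. The excess of bonds over sites doubles when a connected set is lifted to the cover, and cannot increase when one passes from a connected graph to a connected subgraph. This gives (B.2).

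A loop through regular sites has length at least $100n$. By (B.2), every non-empty small set $A$ of regular sites, spanning $E(A)$ bonds, therefore satisfies

$$\Big(1-\frac1{50n}\Big)E(A)\le|A|-1 .$$

Edmonds' theorem [21] states that non-negative bond weights whose sum inside every non-empty set $A$ is at most $|A|-1$ form a convex combination of forests. The regular sites of a small set thus carry a random forest that contains each bond with probability $1-1/(50n)$.

This forest contains any given path of length at most $n$ with probability at least $\frac12$. The absolute value of the path operator is therefore bounded, entry by entry, by twice the average of its restrictions to the forest. Together with (B.1), this proves (12).

## Appendix C. Absence of self-sustaining large differences

Here we prove (18). A *link* into $e\in L\setminus L_0$ is a path $f_d\prec\dots\prec f_1\prec e$ with $d\le n$, $f_d\in L$ and $f_1,\dots,f_{d-1}\notin L$.

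Iterate the inequality $|\Delta_e|\le\sum_{f\prec e}|b_f|+|r_e|$ backwards. Stop at bonds of $L$, at any other bonds that we choose, and otherwise at depth $n$. The terms of the last kind and the errors $r$ add up to at most $\varphi_e\le(1-\sqrt\tau)|\Delta_e|$. Therefore

$$\tau|\Delta_e|\le\sum_f\tau^{d_f-1/2}|b_f|\le\sum_f\tau^{d_f/2}|b_f|,\tag{C.1}$$

where $f$ runs over the stopping bonds of the first two kinds, and $d_f$ is the depth of $f$.

Let $\Gamma$ be the undirected graph formed by $L$ and all links. Its sites lie in the small set $U$. Repeatedly delete sites of degree at most one that do not touch $L_0$, and call the remaining graph $\Gamma_0$. A *node* is a site that touches $L_0$ or has degree at least three in $\Gamma_0$. Sites of $\Gamma$ that are not nodes are regular.

When a leaf $x$ is deleted together with its bond to $y$, call $x\to y$ *dead*. The other directed bonds of $\Gamma$ are *live*. Everything upstream of a dead bond in $\Gamma$ is dead. By induction on the order of deletion, no dead bond belongs to $L$, since the sum in (C.1) would be empty for it.

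Now follow live bonds backwards from some $e\in L\setminus L_0$, until a node is met. At a deleted site there is at most one way to continue. On first reaching $\Gamma_0$ there are at most two, and afterwards only one. So there are at most two such backward paths.

Suppose that neither path meets a node in its first $d\le n$ steps. We stop both at depth $d$, where $|b_f|\le2K_*$. Any bond $f\in L$ met earlier lies outside $L_0$, so we may use $|b_f|\le\tau|\Delta_f|$ and apply (C.1) again. The result is

$$\tau\gamma<\tau|\Delta_e|\le4K_*\tau^{d/2}.$$

This is impossible for $d=d_0$, the least positive integer with $4K_*\tau^{d_0/2}\le\tau\gamma$. Hence every bond of $L$ starts at a distance less than $d_0$, in $\Gamma$, from a node.

It remains to count the nodes. Every site of $\Gamma$ lies within distance $2n$ of one. So $\Gamma_0$ consists of $\nu$ nodes joined by $\mu$ unbranched segments, each of length at most $5n$. Its excess of bonds over sites is $\mu-\nu$, and (B.2) gives

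$$\mu-\nu\le\frac{5n\mu+\nu}{100n},\qquad\text{so that}\qquad\mu\le1.07\,\nu .$$

At most $2|L_0|$ nodes have degree below three, so $2\mu\ge3(\nu-2|L_0|)$. The two inequalities imply $\nu\le8|L_0|$.

Regular sites have degree at most $n$, and the irregular ones have total degree at most $|L_0|$. Counting bonds from their nearest node, we obtain

$$|L|\le|L_0|+(8n+1)\,n^{d_0}|L_0|\le10\,n^{d_0+1}|L_0|,$$

which is (18).
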